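\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Hamiltonian realization of nonequilibrium thermodynamics:\\ a converse to the H-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Liouville's theorem, an autonomous macroscopic equation that arises from Hamiltonian mechanics conserves energy and does not decrease the Boltzmann entropy. We prove the converse for systems with finitely many macroscopic variables, positive temperature and nondegenerate equilibria. Every smooth equation that obeys the two laws is the limit of Hamiltonian systems with $n\to\infty$ degrees of freedom, for typical initial data. The microscopic Hamiltonian is exactly the prescribed energy, the phase volume is given exactly by the prescribed entropy, and the microscopic motion can be made time reversible. The Dirac structure of Gay-Balmaz and Yoshimura is obtained as a limit of images of the canonical symplectic structure. We also characterize, on convex state spaces, the diffusions that are limits of Hamiltonian systems. They include GENERIC equations with fluctuations for arbitrary equations of state and friction laws.
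\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Nonequilibrium thermodynamics describes a body by a few macroscopic variables and constrains their evolution by two laws: in an isolated system the energy is conserved and the entropy does not decrease (e.g.\ \citet{StSc}). Several structures have been built on this basis. Among them are the reciprocal relations of \citet{On}, the metriplectic and GENERIC brackets of \citet{Mo} and \citet{GrOt}, and the variational and Dirac formulations of \citet{GBY17,GBY18}. In the last two, Hamilton's principle and the canonical symplectic form are modified by a constraint that expresses the entropy production. This constraint is a postulate. Since the constituents of the body obey the unmodified principle, one would like to know which macroscopic equations can actually come from Hamiltonian mechanics.

A necessary condition goes back to Boltzmann. If the macroscopic variables of a large Hamiltonian system obey an autonomous equation, then the logarithm of the phase volume of the macrostate cannot decrease. We refer to \citet{Ja}, \citet{GGL} and \citet{DMN} for this form of the H-theorem.

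\medskip

\textit{We prove that, apart from conservation of energy, there is no other condition. Under a mild nondegeneracy assumption, every finite dimensional evolution equation that obeys the two laws is the thermodynamic limit of Hamiltonian systems whose Boltzmann entropy is the given entropy.}

\medskip

Realizations of dissipative equations have been found for particular classes. \citet{FKM} and \citet{Zw} obtained Langevin equations from a bath of oscillators, and rigorous treatments include \citet{JP} and \citet{KSTT}. \citet{CK} allowed the coupling to depend on the momenta. \citet{Xi} argued formally that Langevin equations with a general friction matrix can be mapped to Hamiltonian systems in a bath of fixed temperature, and \citet{Ma} sketched a derivation from a chaotic bath. The closest rigorous work is that of \citet{MPZ}, who couple a Hamiltonian system linearly to an infinite dimensional linear bath and derive a GENERIC equation with fluctuations. There the temperature is a fixed parameter and the entropy is linear in the energy given to the bath. In a general thermodynamic system the temperature evolves, and the friction depends on it. To our knowledge, no realization theorem was available for a general equation of state and a general irreversible law. Such equations, with noise, are studied as postulated models in \citet{PS} and \citet{VGYC}.

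Our microscopic systems are designed for the purpose and have interactions of mean field type. The theorems determine what Hamiltonian mechanics permits. They do not identify the macroscopic behavior of a prescribed molecular system.

\paragraph{Simple systems and their Dirac structure.} All data are smooth. Let $Q$ be a manifold and let $Z\subset T^*Q\times\R$ be open, with points $z=(x,S)=(q,p,S)$ and volume $dz=dq\,dp\,dS$. A \textit{simple system} consists of an energy $H:Z\to\R$ and a friction force $F(z)\in T_q^*Q$. We write $v=\partial H/\partial p$ and always assume that the temperature $T=\partial H/\partial S$ is positive. The equations of motion are
\begin{equation}\label{simple}
\dot q=v,\qquad \dot p=-\frac{\partial H}{\partial q}+F,\qquad T\dot S=-\langle F,v\rangle .
\end{equation}
The second law is the inequality $\langle F,v\rangle\le0$. \citet{GBY18} write \eqref{simple} as $(\dot z,dH)\in D_F$, where the Dirac structure $D_F$ consists of the pairs $(\dot z,\ \alpha\,dq+\beta\,dp+\mathcal T dS)$ with
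\begin{equation}\label{dirac}
\dot q=\beta,\qquad T(\dot p+\alpha)=\mathcal T F,\qquad T\dot S=-\langle F,\dot q\rangle .
\end{equation}
It is induced by the \textit{variational constraint} $-T\,\delta S=\langle F,\delta q\rangle$.

A \textit{time reversal} is a map $R(q,p,S)=(r(q),-r_*p,S)$, where $r$ is an involution of $Q$, often the identity, and $r_*$ is its cotangent lift. Whenever we use one, we assume $R(Z)=Z$ and $H\circ R=H$.

\paragraph{Microscopic models.} A \textit{model} of $(Z,H,S)$ with Boltzmann constant $k>0$ is a finite dimensional symplectic manifold $\Gamma$ with a surjective submersion $\pi:\Gamma\to Z$ such that integration along the fibers gives
\begin{equation}\label{boltz}
\pi_*(\text{Liouville volume})=\text{const}\cdot e^{S/k}\,dz .\qquad\textsc{Boltzmann's Formula}
\end{equation}
The Hamiltonian of the model is $H\circ\pi$, and $\varphi_t$ denotes its flow. Let $\nu_z$ be the Liouville volume conditioned on the fiber $\pi^{-1}(z)$. The \textit{motion} of the model from $z_0$ is the random path
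\[
t\mapsto\pi(\varphi_t(\gamma)),\qquad \gamma\sim\nu_{z_0}.
\]
Thus nothing is assumed about the initial microstate beyond its macrostate.

The model is \textit{mechanical} if $\Gamma$ is open in a symplectic product $T^*Q\times\R^{2N}$ and $\pi(x,u)=(x,S_\Gamma(x,u))$. It is \textit{reversible} if $\Gamma$ has an antisymplectic involution $\widehat R$ with $\pi\circ\widehat R=R\circ\pi$.

\paragraph{Example.} A piston of mass $\mathsf m$ that confines a gas has $H=p^2/2\mathsf m+U(q,S)$ and $F=-\lambda(q,S)v$. In a mechanical model the Hamiltonian is $p^2/2\mathsf m+U(q,S_\Gamma)$, so the only freedom is the function $S_\Gamma$. It must be chosen so that its sublevel sets have the volumes required by \eqref{boltz}, and so that the piston feels the prescribed friction.

\paragraph{Plan of the paper.} In \S\ref{sec2} we construct models for every force $F=-\lambda(z)v$ with $\lambda$ symmetric and positive semidefinite, with and without fluctuations. In \S\ref{sec3} we prove the converse of the H-theorem for simple systems (Theorem \ref{main}) and derive the Dirac structure \eqref{dirac}. In \S\ref{sec4} we treat arbitrary vector fields (Theorem \ref{general}) and arbitrary diffusions (Theorem \ref{diff}). Examples follow in \S\ref{sec5}. They show in particular that the reciprocal relations do not follow from microscopic reversibility and the validity of a macroscopic law.

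\medskip

We first make precise the notion of limit and record two tools.

\paragraph{Limits of models.} We regard $Z$ as a closed submanifold of a Euclidean space. A \textit{diffusion operator} has smooth coefficients, a positive semidefinite principal part and no term of order zero. Vector fields are included. The symmetric square root of the diffusion matrix is locally Lipschitz \citep[Theorem 5.2.3]{SV}, so the operator generates a unique process up to explosion.

Let $K\subset Z$ be compact and $t_1>0$. A random path $\tilde z$ \textit{$\varepsilon$-shadows} a process $z$ on $(K,t_1)$ if, for each initial state $z_0\in K$, the two can be coupled, measurably in $z_0$, so that with probability at least $1-\varepsilon$ the path $\tilde z$ exists and
\[
|\tilde z(t)-z(t)|\le\varepsilon\quad\text{for all } t\le t_1 \text{ up to the first exit of $z$ from } K .
\]
Couplings can be glued, so successive approximations can be composed after enlarging $K$. We use two kinds of limit.
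\begin{itemize}
\item An evolution equation is a \textit{thermodynamic limit} if there are models $\Gamma_n$ with $k=1/n$ and $\dim\Gamma_n=2n+O(1)$ such that, for every $(\varepsilon,K,t_1)$, their motions $\varepsilon$-shadow its solutions for all large $n$. By a diagonal argument, the models may be allowed to depend on $(\varepsilon,K,t_1)$.
\item A diffusion is a \textit{Hamiltonian limit with constant $k$} if, for every $(\varepsilon,K,t_1)$, it is $\varepsilon$-shadowed by the motion of some model with Boltzmann constant $k$.
\end{itemize}
Below, $K'$ always denotes a compact neighborhood of $K$.

\begin{lemma}\label{compare}
{\rm(i)} Let $z$ solve $dz=\mathsf b(z)\,dt+\Sigma(z)\,dW$, with $\mathsf b,\Sigma$ Lipschitz on $K'$. Let $z^\delta$ be continuous and adapted, and let $\theta_0$ be the minimum of $t_1$ and its exit time from $K'$. Suppose that, up to a stopping time $\theta\le\theta_0$,
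\[
z^\delta(t)=z_0+\int_0^t\mathsf b(z^\delta)\,ds+\int_0^t\Sigma(z^\delta)\,dW+e^\delta(t).
\]
If $\mathbb P(\theta<\theta_0)$ and $\mathbb E\sup_{t\le\theta}|e^\delta|^2$ tend to zero with $\delta$, uniformly in $z_0\in K$, then $z^\delta$ $\varepsilon$-shadows $z$ on $(K,t_1)$ for small $\delta$.

{\rm(ii)} The same conclusion holds if $z^\delta$ and $z$ are generated by diffusion operators whose coefficients converge uniformly on $K'$.
\end{lemma}

\begin{proof}
The inequalities of Doob and Gronwall give $\mathbb E\sup|z^\delta-z|^2\to0$, the supremum being taken up to $\theta$ and the exit of $z$ from $K$. When this supremum is small, $z^\delta$ cannot leave $K'$ before $z$ leaves $K$. For (ii), use the symmetric square roots of the diffusion matrices, which also converge uniformly.
\end{proof}

\paragraph{Hidden variables.} We shall extend $Z$ by a variable $y$ in one of two ways. Either $y$ lies in a torus and the new entropy is $\tilde S=S$, or $y$ lies in a vector space and $\tilde S=S-\frac a2|y|^2$ with $a>0$. The energy remains $H(z)$. Integration over $y$ takes $e^{\tilde S/k}dz\,dy$ to a multiple of $e^{S/k}dz$. Hence \textit{a model of the extension is also a model of $Z$}. To draw $\gamma$ from $\nu_z$, one draws $y$ uniformly, or from the centered Gaussian law of variance $k/a$, and then draws $\gamma$ from $\nu_{(z,y)}$. If $y$ stays bounded in probability until $z$ leaves $K'$, then shadowing the extended process on a large enough compact set implies shadowing its $z$-component on $K$.

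\section{A class of oscillator baths and its macroscopic limits}\label{sec2}

This section contains the basic construction. It rests on two ideas. On each energy level, the microscopic motion is made a time change of a classical oscillator bath model in which $-S$ plays the role of the Hamiltonian. This accommodates any equation of state. The coupling to the bath is small but oscillates rapidly in $q$, like a finely corrugated surface. This allows the friction to depend freely on $p$ and $S$.

Let $\{\cdot,\cdot\}$ be the bracket of $T^*Q$, taken at fixed $S$, and let $X_H=\{\cdot,H\}$. We use only that the Liouville volume is $dq\,dp$ and that $\{\cdot,\phi\}=-d\phi\cdot\partial_p$ for $\phi\in C^\infty(Q)$. In this section we may therefore add a closed two-form on $Q$, a \textit{magnetic term}, to the symplectic form, provided that $R$ remains antisymplectic. This will be needed in \S\ref{sec4}.

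\subsection{Friction tensors and the isoenergetic bracket}

\paragraph{The macroscopic generator.} For $\alpha\in T_q^*Q$ put
\[
\alpha^\uparrow=\alpha\cdot\partial_p-T^{-1}\langle\alpha,v\rangle\,\partial_S .
\]
This vector annihilates $H$, and \eqref{simple} reads $\dot z=X_H+F^\uparrow$. A \textit{friction tensor} $\lambda$ assigns to each $z$ a positive semidefinite symmetric form on $T_qQ$. It is \textit{even} if it equals $\lambda^R(z):=r^*\lambda(Rz)$. Lifting both indices, we set $M=T\lambda^\uparrow$, so that $M\,dH=0$ and $M\,dS=(-\lambda v)^\uparrow$.

For a contravariant two-tensor $B$ and $k\ge0$, define
\[
\LL_Bf=\langle dS,B\,df\rangle+k\dv(B\,df).
\]
For $k>0$ this is $k\,e^{-S/k}\dv(e^{S/k}B\,df)$. The generator that we want to realize is
\begin{equation}\label{gen}
\LL^k=X_H+\LL_M .
\end{equation}
For $k=0$ it is the vector field of \eqref{simple} with $F=-\lambda v$. For $k>0$ it conserves $H$, and the noise acting on $p$ has covariance $2kT\lambda$, which is Einstein's relation at the current temperature.

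\paragraph{The isoenergetic bracket.} Since $T>0$, the functions $(q,p,H)$ are local coordinates. The bracket in $(q,p)$ at fixed $H$ is
\[
[f,g]=\{f,g\}-T^{-1}\partial_Sf\,\{H,g\}-T^{-1}\partial_Sg\,\{f,H\}.
\]
The vector fields $V_g=[\cdot,g]$ preserve $H$ and the volume $T\,dz$. We have $X_H=-TV_S$, and $V_\phi=-(d\phi)^\uparrow$ for $\phi\in C^\infty(Q)$. Suppose that
\begin{equation}\label{prim}
\lambda=\sum_{j=1}^m\rho_j^2\,d\phi_j\otimes d\phi_j,\qquad \rho_j\in C_c^\infty(Z),\quad\phi_j\in C^\infty(Q),
\end{equation}
and put $Y_j=\rho_jV_{\phi_j}$. Then $M=T\sum_j Y_j\otimes Y_j$, $Y_l\phi_j=0$, and
\begin{equation}\label{gen2}
T^{-1}\LL^kf=-V_Sf+\sum_j\Big((Y_jS)\,Y_jf+k\,(V_{\phi_j}\rho_j)\,Y_jf+k\,Y_j^2f\Big).
\end{equation}
The decomposition of metrics used by \citet{Na} shows that the form \eqref{prim} is not restrictive.

\begin{lemma}\label{nash}
A positive definite friction tensor has the form \eqref{prim} near any compact set. If it is even, one can arrange that an involution $j\mapsto\bar\jmath$ of the indices satisfies $\rho_{\bar\jmath}=\rho_j\circ R$ and $\phi_{\bar\jmath}=\phi_j\circ r$.
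\end{lemma}

\begin{proof}
Given a basis $e_a$ of covectors, the squares of the $e_a$ and of the $e_a+e_b$, $a<b$, form a basis of the symmetric forms, and their sum is positive definite. After a linear change of basis, this sum is $\lambda(z_0)$. Choose functions $\phi_j$ with these differentials at $q_0$. Near $z_0$, the coefficients of $\lambda$ in the basis $d\phi_j\otimes d\phi_j$ are smooth and positive. Patch with cutoff functions whose squares sum to one. In the even case, take an $R$-invariant compact set and use the pairs $(\rho_j/\sqrt2,\phi_j)$ together with $(\rho_j\circ R/\sqrt2,\phi_j\circ r)$.
\end{proof}

\subsection{The microscopic model}

Assume \eqref{prim}. Fix a small $\mu>0$ and define $w:T^*Q\times\R\to\mathbb C^m=\R^{2m}$ by
\[
w_j=\mu\,\rho_j\,e^{i\phi_j/\mu^4}.
\]
Its real components are denoted $w_\alpha$. Constants $C$, and those implied by $O(\cdot)$, are independent of $\mu$ and $n$.

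\paragraph{The oscillators.} Take $n$ oscillators with canonical coordinates $(\mathsf q,\mathsf p)$ and let $\ell=\lfloor n/2m\rfloor$. Form $2m$ groups of $\ell$ oscillators, indexed by $\alpha$. In each group use the frequencies
\[
\omega_i=\mu^{-6}\tan\frac{\pi i}{2(\ell+1)},\qquad i=1,\dots,\ell,
\]
and give the remaining oscillators frequency one. Let $u\in\R^{2n}$ collect the pairs $(\omega\mathsf q,\mathsf p)$. The Hamiltonian vector field of a function $G(u)$ is $\mathsf A\nabla G$, for a constant skew matrix $\mathsf A$. Let $\iota:\R^{2m}\to\R^{2n}$ be the isometry that sets $\omega_i\mathsf q_{\alpha i}=\ell^{-1/2}w_\alpha$ and all other coordinates to zero. Then
\[
\iota^\top e^{\tau\mathsf A}\iota=\mathsf k_n(\tau)\,\mathrm{Id},\qquad \mathsf k_n(\tau)=\frac1\ell\sum_{i=1}^\ell\cos\omega_i\tau .
\]

\paragraph{The entropy.} We want the level sets of $S_\Gamma$ to be spheres centered at $\iota w(x,S)$. To keep them nested, we cut off the translation by $w$. Let $\chi(s)=\chi_0(\mu^{1/2}s)$, where $\chi_0=1$ on $[0,9]$ and $\chi_0=0$ on $[16,\infty)$. For $|w|\le1$ the vector field
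\[
\Xi_w(y)=\chi(|y|^2)\,w+\frac{2\chi'(|y|^2)}{2m-1}\Big(|y|^2w-\langle w,y\rangle y\Big),\qquad y\in\R^{2m},
\]
has zero divergence. Let $\Psi_w$ be the time one map of $-\Xi_w$ on the range of $\iota$, extended by the identity on the orthogonal complement. It preserves volume, and $\Psi_0=\mathrm{id}$. It equals $u\mapsto u-\iota w$ wherever $|\iota^\top\Psi_w(u)|<\mu^{-1/4}$. The field $\Xi_w$ is linear in $w$, has bounded derivatives, and vanishes for $|y|\ge4\mu^{-1/4}$. Hence $\big|\partial_w|\Psi_w(u)|^2\big|\le C\mu^{-1/4}$.

Assume $nk\ge1$ and put $\Theta_n(s)=e^{s/nk}$. For $u\ne0$, define $S_\Gamma(x,u)$ as the solution $s$ of
\begin{equation}\label{entropy}
nk\,\Theta_n(s)-\tfrac12|\Psi_{w(x,s)}(u)|^2=0 .
\end{equation}
The derivative of the left side with respect to $s$ is
\begin{equation}\label{kappa}
\kappa=\Theta_n(s)+O(\mu^{3/4}),
\end{equation}
and the error vanishes outside the compact support of $w$. Thus $\kappa>0$ for small $\mu$. The left side of \eqref{entropy} increases from $-\frac12|u|^2$ to $+\infty$, so $S_\Gamma$ is well defined and smooth. Put $\pi=(x,S_\Gamma)$ and $\Gamma=\pi^{-1}(Z)$.

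\begin{lemma}\label{model}
$(\Gamma,\pi)$ is a mechanical model with Boltzmann constant $k$. It is reversible if $(\rho_j,\phi_j)$ have the symmetry of Lemma \ref{nash}. Under $\nu_z$, the vector $\hat u=\Psi_{w(z)}(u)$ lies on the sphere $|\hat u|^2=2nk\,\Theta_n(S)$, with density proportional to $\kappa$.
\end{lemma}

\begin{proof}
For fixed $x$, the set $\{S_\Gamma\le s\}$ is, up to a point, the preimage under $\Psi_{w(x,s)}$ of a ball of radius $(2nk\,\Theta_n(s))^{1/2}$. Its volume is a constant times $\Theta_n(s)^n=e^{s/k}$. This gives \eqref{boltz}. Differentiating \eqref{entropy} in $u$ gives $\kappa\,d_uS_\Gamma=d_u\frac12|\hat u|^2\neq0$. So $\pi$ is a submersion and the density is as stated.

In the symmetric case, $w\circ R$ is obtained from $w$ by a permutation of components. Let $\widehat R$ act as $R$ on $x$, permute the groups accordingly, and change the sign of every $\mathsf p$. It is antisymplectic. Since $\Xi_w(y)$ is equivariant under orthogonal maps of $(w,y)$, it preserves $S_\Gamma$.
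\end{proof}

\paragraph{The equations of motion.} Put $\zeta=\iota^\top\hat u$. In the region $|\zeta|<\mu^{-1/4}$ we have $\hat u=u-\iota w$, and \eqref{entropy} gives
\[
\kappa\,dS_\Gamma=\langle\hat u,du\rangle-\langle\zeta,d_xw\rangle,\qquad\kappa=\Theta_n+\langle\zeta,\partial_Sw\rangle .
\]
Hamilton's equations for $H\circ\pi$ are therefore
\[
\dot u=\frac T\kappa\,\mathsf A\hat u,\qquad\dot f=\{f,H\}-\frac T\kappa\langle\zeta,\{f,w\}\rangle\quad\text{for }f=f(x).
\]
Introduce the time $\tau$ by $d\tau=(T/\kappa)\,dt$, and denote $d/d\tau$ by a prime. Substituting the value of $\kappa$, we get $f'=-\Theta_n[f,S]-\langle\zeta,[f,w]\rangle$. This also holds for $f=H$, where both sides vanish. Hence
\begin{equation}\label{zeq}
z'=-\Theta_nV_S-\sum_\alpha\zeta_\alpha V_{w_\alpha},\qquad t'=\frac{\Theta_n+\langle\zeta,\partial_Sw\rangle}{T}.
\end{equation}
Solving the linear equation $\hat u'=\mathsf A\hat u-\iota w'$ gives
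\begin{equation}\label{volterra}
\zeta(\tau)=\xi_n(\tau)-\int_0^\tau\mathsf k_n(\tau-s)\,w'(s)\,ds,\qquad\xi_n(\tau)=\iota^\top e^{\tau\mathsf A}\hat u(0).
\end{equation}

\subsection{The limit of many oscillators}

We let $n\to\infty$ at fixed $\mu$, and treat two regimes together:
\begin{itemize}
\item[(a)] $k=1/n$; we put $\Theta=e^S$ and $\bar k=0$.
\item[(b)] $k$ is fixed; we put $\Theta=1$ and $\bar k=k$.
\end{itemize}
In both cases $\Theta_n\to\Theta$ locally uniformly, and $\bar k\Theta=\bar k$. The \textit{reduced system} consists of \eqref{zeq}, with $\Theta$ in place of $\Theta_n$, and
\begin{equation}\label{ou}
\zeta(\tau)=\xi(\tau)-\int_0^\tau e^{-(\tau-s)/\mu^6}w'(s)\,ds .
\end{equation}
Here $\xi$ is the stationary Ornstein--Uhlenbeck process with covariance $\bar k\,e^{-|\tau|/\mu^6}\,\mathrm{Id}$. Equivalently,
\[
d\zeta=-(\mu^{-6}\zeta+w')\,d\tau+\sqrt{2\bar k}\,\mu^{-3}dW .
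\]
Let $\theta$ be the first value of $t$ at which the reduced system leaves $K'\times\{|\zeta|\le\frac12\mu^{-1/4}\}$, or $t_1$ if that is smaller. Before $\theta$, the derivative $t'$ lies between two positive constants. So $\tau$ stays below a bound $\tau_1$ that is independent of $\mu$.

\begin{lemma}\label{many}
Fix $\mu$ and $\varepsilon>0$. For all large $n$ and all $z_0\in K'$, the motion of the model can be coupled with the reduced system so that, with probability at least $1-\varepsilon-C\mu^{3/4}$, their $z$-components differ by at most $\varepsilon$ for $t\le\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{model} and \eqref{kappa}, we may take $\hat u(0)$ uniform on its sphere, at a cost $C\mu^{3/4}$ in probability. Thus $\hat u(0)=(2nk\,\Theta_n(S_0))^{1/2}G/|G|$, with $G$ a standard Gaussian vector. The scalar factor in front of $G$ tends to $\sqrt{\bar k}$ in probability, uniformly in $z_0$.

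The process $\iota^\top e^{\tau\mathsf A}G$ is stationary and Gaussian, with covariance $\mathsf k_n(\tau)\,\mathrm{Id}$. The $\omega_i$ are quantiles of the absolute value of a Cauchy variable, so $\mathsf k_n(\tau)\to e^{-|\tau|/\mu^6}$ locally uniformly. Comparing a monotone sum with an integral, we also have
\[
1-\mathsf k_n(\tau)\le2\int_0^1\min\Big(2,\ \mu^{-12}\tau^2\tan^2\frac{\pi s}2\Big)ds\le C\mu^{-6}|\tau| .
\]
Kolmogorov's criterion gives tightness in the space of continuous paths. By Skorokhod's theorem we may couple so that $\xi_n-\xi\to0$ in probability, uniformly on bounded intervals and in $z_0$.

The quantities $z'$, $t'$ and $w'$ are smooth functions of $(z,\zeta)$. Modify them outside a small neighborhood of $K'\times\{|\zeta|\le\frac12\mu^{-1/4}\}$ so that they are bounded and Lipschitz, with $t'$ bounded below by a positive constant. By Gronwall's inequality, the solution $(z,t,\zeta)$ of the modified system \eqref{zeq}--\eqref{volterra} converges uniformly on bounded $\tau$-intervals to that of the modified reduced system. As $t$ is bi-Lipschitz in $\tau$, and $z$ and $\zeta-\xi$ are Lipschitz, the convergence persists when $t$ is the parameter. For $t\le\theta$ neither solution then meets the region that was modified.
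\end{proof}

\subsection{The limit of fine corrugation}

We now let $\mu\to0$ in the reduced system. We use the perturbed test function method of \citet{PSV}.

\paragraph{The rotating frame.} Write $\zeta_j=(a_j+ib_j)e^{i\phi_j/\mu^4}$. Since $w_j'=(\mu\rho_j'+i\mu^{-3}\rho_j\phi_j')e^{i\phi_j/\mu^4}$, the reduced system becomes
\begin{equation}\label{rot}
\left\{
\begin{aligned}
z'&=-\Theta V_S-\mu\sum_ja_jV_{\rho_j}-\mu^{-3}\sum_jb_jY_j,\\
da_j&=\big(-\mu^{-6}a_j-\mu\rho_j'+\mu^{-4}\phi_j'b_j\big)d\tau+\sqrt{2\bar k}\,\mu^{-3}dW_j^a,\\
db_j&=\big(-\mu^{-6}b_j-\mu^{-3}\rho_j\phi_j'-\mu^{-4}\phi_j'a_j\big)d\tau+\sqrt{2\bar k}\,\mu^{-3}dW_j^b .
\end{aligned}\right.
\end{equation}
The $W_j^a,W_j^b$ are independent Brownian motions, by L\'evy's theorem. The phases do not feel the singular term of $z'$, because $Y_l\phi_j=0$:
\begin{equation}\label{phase}
\phi_j'=\Theta\,V_{\phi_j}S+\mu\sum_la_l\,V_{\phi_j}\rho_l .
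\end{equation}
The generator of \eqref{rot} is $\mathcal A=\mu^{-6}\mathcal O+\mathcal A_1$, where
\[
\mathcal O=\sum_j\big(\bar k\,\partial_{a_j}^2-a_j\partial_{a_j}+\bar k\,\partial_{b_j}^2-b_j\partial_{b_j}\big)
\]
and $\mathcal A_1$ is a vector field with coefficients bounded by $C\mu^{-4}(1+|\zeta|)^2$ over $K'$.

\begin{lemma}\label{fine}
As $\mu\to0$, the probability that $\theta$ is caused by the bound on $\zeta$ tends to zero, uniformly in $z_0\in K$. For small $\mu$, the reduced system stopped at $\theta$ $\varepsilon$-shadows the process generated by $\LL^{\bar k}$ on $(K,t_1)$.
\end{lemma}

\begin{proof}
Before $\theta$ we have $|w'|\le C\mu^{-3}(1+|\zeta|)$, so \eqref{ou} gives $|\zeta-\xi|\le C\mu^{3-1/4}\le1$. The process $\xi$ is a fixed Ornstein--Uhlenbeck process run at speed $\mu^{-6}$. Hence the probability that $|\xi|$ reaches $\frac12\mu^{-1/4}-1$ before $\tau_1$ is at most $C\mu^{-6}\exp(-c\mu^{-1/2})$. This proves the first claim.

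Let $f\in C^\infty(Z)$, and write $\tilde O(\mu)$ for a term bounded by $C\mu(1+|\zeta|)^3$ over $K'$. Put $f_1=-\mu^3\sum_j b_jY_jf$. In $\mathcal A(f+f_1)$ the terms of order $\mu^{-3}$ cancel, and
\[
\mathcal A(f+f_1)=-\Theta V_Sf+\sum_j(\rho_j+\mu^{-1}a_j)\,\phi_j'\,Y_jf+\sum_{j,l}b_jb_l\,Y_lY_jf+\tilde O(\mu).
\]
Insert \eqref{phase} and compare with \eqref{gen2}, using $\bar k\Theta=\bar k$. We obtain
\[
\mathcal A(f+f_1)=\Theta T^{-1}\LL^{\bar k}f+\mu^{-1}h_1+h_2+\tilde O(\mu),
\]
where
\begin{align*}
h_1&=\Theta\sum_ja_j\,(V_{\phi_j}S)\,Y_jf,\\
h_2&=\sum_{j,l}(a_ja_l-\bar k\delta_{jl})(V_{\phi_j}\rho_l)\,Y_jf+\sum_{j,l}(b_jb_l-\bar k\delta_{jl})\,Y_lY_jf .
\end{align*}
These satisfy $\mathcal Oh_1=-h_1$ and $\mathcal Oh_2=-2h_2$. With $f_2=\mu^5h_1+\frac12\mu^6h_2$ we have $\mathcal A_1f_2=\tilde O(\mu)$, and so
\[
\mathcal A(f+f_1+f_2)=\Theta T^{-1}\LL^{\bar k}f+\tilde O(\mu).
\]
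The martingale part of $f+f_1+f_2$ is $-\sqrt{2\bar k}\sum_jY_jf\,dW_j^b$, up to integrands $\tilde O(\mu)$.

Before $\theta$, every $\tilde O(\mu)$ term is $O(\mu^{1/4})$, the correctors $f_1,f_2$ are $O(\mu^2)$, and $t'=\Theta/T+O(\mu^{3/4})$. In the time $t$, the processes $\widetilde W_j=-\int\sqrt{t'}\,dW_j^b$ are independent Brownian motions. It\^o's formula now gives, for $t\le\theta$,
\[
f(z(t))=f(z_0)+\int_0^t\LL^{\bar k}f\,ds+\sum_j\int_0^t\sqrt{2\bar kT}\,Y_jf\,d\widetilde W_j+e(t),\qquad\mathbb E\sup_{t\le\theta}|e|^2\le C\mu^{1/2}.
\]
Take for $f$ the Euclidean coordinates and apply Lemma \ref{compare}(i).
\end{proof}

We have reached the main result of this section.

\begin{theorem}\label{core}
Let $H$ be any energy with $T>0$ and let $\lambda$ be any friction tensor.
\begin{itemize}
\item[\rm(a)] The system \eqref{simple} with $F=-\lambda v$ is a thermodynamic limit of mechanical models.
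\item[\rm(b)] For every $k>0$, the diffusion generated by \eqref{gen} is a Hamiltonian limit of mechanical models with constant $k$.
\end{itemize}
If $\lambda$ is even, the models can be chosen reversible. A magnetic term may be included.
\end{theorem}

\begin{proof}
Fix $(\varepsilon,K,t_1)$ and a Riemannian metric $g$ on $Q$, which we take $r$-invariant in the even case. By Lemma \ref{compare}(ii) we may replace $\lambda$ by $\lambda+\delta g$ with $\delta$ small. By Lemma \ref{nash} we may then assume \eqref{prim}. Choose $\mu$ small by Lemma \ref{fine}, and then $n$ large by Lemma \ref{many}. Reversibility is given by Lemma \ref{model}.
\end{proof}

\begin{remark}[The size of the bath]
In (a) the entropy is extensive: there are $n=1/k$ oscillators. In (b) the number of oscillators grows at fixed $k$, while the equation of state, and hence the heat capacity, is exactly the prescribed one for every $n$. Since $\varepsilon$ is chosen after $k$, one may take $\varepsilon=e^{-1/k^2}$. The models then inherit the small noise asymptotics of the diffusion inside $K$, including its large deviations.
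\end{remark}

\section{Hamiltonian realization of simple systems}\label{sec3}

In this section we pass from the forces $-\lambda v$ to all forces allowed by the second law. We then identify the microscopic origin of the Dirac structure \eqref{dirac}.

\subsection{The converse of the H-theorem}

\paragraph{Necessity of the second law.} We recall the classical argument, see \citet{DMN}. Suppose that an equation is a thermodynamic limit and that a solution has $S(z(t))<S(z_0)$ for some $t>0$. Choose a compact neighborhood $E$ of $z_0$, and a compact neighborhood $E'$ of its image at time $t$, with $\max_{E'}S<\min_ES$. For large $n$, the flow $\varphi_t$ carries at least half of the volume of $\pi^{-1}(E)$ into $\pi^{-1}(E')$. Liouville's theorem and \eqref{boltz} give
\[
\int_Ee^{nS}dz\le2\int_{E'}e^{nS}dz,
\]
which is false for large $n$.

\paragraph{Approximation of the force.} Conversely, assume $\langle F,v\rangle\le0$. Assume also that
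\begin{equation}\label{nondeg}
\frac{\partial^2H}{\partial p^2}\ \text{ is invertible at every point where } v=0 .
\end{equation}
This holds for every hyperregular Lagrangian. At a point where $v=0$, the function $\langle F,v\rangle$ has a maximum. Differentiating in $p$ shows that $F=0$ there. This is the only use of \eqref{nondeg}.

Identify vectors and covectors by a Riemannian metric on $Q$. For $\delta,\delta'>0$ put
\begin{equation}\label{lam}
F_\delta=F-\delta v,\qquad\mathcal D=-\langle F_\delta,v\rangle\ge\delta|v|^2,\qquad\lambda=\frac{F_\delta\otimes F_\delta}{\delta'+\mathcal D}.
\end{equation}
This is a regularized form of the observation of \citet{BCF} that an equation with a strict Lyapunov function is a gradient system. We compute
\[
F+\lambda v=\delta v+\frac{\delta'}{\delta'+\mathcal D}\,F_\delta .
\]
On a compact set, $F_\delta$ is small wherever $v$ is small. So for fixed $\delta$ the last term tends to zero uniformly as $\delta'\to0$. Thus $F$ is a locally uniform limit of forces $-\lambda v$. By Lemma \ref{compare}(ii) and Theorem \ref{core}(a), the system \eqref{simple} is a thermodynamic limit of mechanical models.

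\paragraph{Restoring reversibility.} The tensor \eqref{lam} need not be even. For example, a body may feel different drags in opposite directions. We add one oscillator that detects the direction of time.

\begin{lemma}\label{arrow}
Let $R$ be a time reversal. For every friction tensor $\lambda$, even or not, the system \eqref{simple} with $F=-\lambda v$ is a thermodynamic limit of reversible mechanical models.
\end{lemma}

\begin{proof}
Take the metric $r$-invariant and let $\eta>0$ be small. Add a coordinate $y_1\in\R$ with conjugate momentum $\eta^4y_2$. Let the entropy and energy of the extension be
\[
\tilde S=S-\tfrac12\eta^3(y_1^2+y_2^2),\qquad\tilde H=H(q,p,S).
\]
This is a simple system on $Q\times\R$ with temperature $T$, and $\dot y_1=Ty_2/\eta$. The involution $(q,y_1)\mapsto(r(q),-y_1)$ defines a time reversal, which maps $(z,y_1,y_2)$ to $(Rz,-y_1,y_2)$.

Let $\psi\ge0$ be smooth, with $\psi=1$ on $[1,\infty)$ and $\psi=0$ on $(-\infty,-1]$. Regard $v$ as a covector and set
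\[
\tilde\lambda=\psi(y_1/\sqrt\eta)\,\lambda+\psi(-y_1/\sqrt\eta)\,\lambda^R+\eta^2\,(\eta\,dy_1-Tv)^{\otimes2}.
\]
The reversal exchanges the first two terms and changes the sign of $\eta\,dy_1-Tv$. So $\tilde\lambda$ is even. By Theorem \ref{core}(a), the extended system is a thermodynamic limit of reversible mechanical models. Its equations are
\[
\dot y_1=\frac T\eta\,y_2,\qquad\dot y_2=\frac T\eta\big(|v|^2-y_1-y_2\big),
\]
together with \eqref{simple} for the force
\[
F_\eta=-\psi(y_1/\sqrt\eta)\,\lambda v-\psi(-y_1/\sqrt\eta)\,\lambda^Rv+\eta^2T^2(y_2-|v|^2)\,v .
\]
The equation for $S$ holds because $H(z)=\tilde H$ is conserved.

The initial value of $y$ has variance $1/(n\eta^3)$, so $|y(0)|\le1$ with probability tending to one. In the time $\int T\,dt/\eta$, the variable $y$ is a damped linear oscillator forced by $|v|^2$. While $z\in K'$, it follows that $y$ is bounded independently of $\eta$. Then so are $F_\eta$ and $\frac d{dt}|v|^2$. The same linear equation now gives
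\[
\big|y_1-|v|^2\big|+|y_2|\le C\big(\eta+e^{-ct/\eta}\big).
\]
Let $t\ge\sqrt\eta$. If $|v|^2\ge2\sqrt\eta$, then $y_1\ge\sqrt\eta$ and $F_\eta=-\lambda v+O(\eta^2)$. Otherwise $F_\eta$ and $\lambda v$ are both $O(\eta^{1/4})$. Hence $\int|F_\eta+\lambda v|\,dt\le C\eta^{1/4}$ up to $t_1$ and the exit from $K'$. We conclude by Lemma \ref{compare}(i), choosing first $\eta$ small and then $n$ large.
\end{proof}

Combining the three steps, we obtain the following theorem.

\begin{theorem}\label{main}
Consider a simple system with $T>0$ that satisfies \eqref{nondeg}. The following statements are equivalent:
\begin{itemize}
\item The second law $\langle F,v\rangle\le0$ holds on $Z$.
\item The system \eqref{simple} is a thermodynamic limit.
\item The system \eqref{simple} is a thermodynamic limit of mechanical models.
\end{itemize}
Moreover, if $H$ is invariant under a time reversal, the models can be chosen reversible. No symmetry of $F$ is required.
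\end{theorem}

\subsection{Dirac structures induced from the microscopic symplectic form}

For a vector $\mathcal F\in T_x(T^*Q)$, let $\Pi_{\mathcal F}$ be the bivector at $z=(x,S)$ defined by
\[
\Pi_{\mathcal F}(df,dg)=\{f,g\},\qquad T\,\Pi_{\mathcal F}(df,dS)=\mathcal Ff,\qquad f,g\in C^\infty(T^*Q).
\]
The map $\mathcal F\mapsto\Pi_{\mathcal F}$ is affine. Equations \eqref{dirac} say that $D_F$ is the graph of $\Pi_{\mathcal F}$ for $\mathcal F=F\cdot\partial_p$.

Now consider a mechanical model, with bracket $\{\cdot,\cdot\}_\Gamma$. The forward image of its canonical Dirac structure under $T_\gamma\pi$ is the graph of the projected Poisson tensor. This is the graph of $\Pi_{\mathcal F_\gamma}$, where
\[
\mathcal F_\gamma f=T\,\{f,S_\Gamma\}_\Gamma(\gamma).
\]
The variational constraint has a direct meaning here. A displacement $\delta q$ with all other microscopic variables frozen changes the entropy according to
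\[
-T\,\delta S=T\,\langle\{p,S_\Gamma\}_\Gamma,\delta q\rangle=\langle\mathcal F_\gamma p,\delta q\rangle .
\]

\begin{theorem}\label{diracthm}
Suppose that \eqref{simple} is the thermodynamic limit of mechanical models $\Gamma_n$. Let $z(t)$, $0\le t\le t_1$, be a solution and let $\gamma_n\sim\nu_{z(0)}$. Then, for every $f\in C^\infty(T^*Q)$,
\[
\sup_{t\le t_1}\Big|\int_0^t\Big(\mathcal F_{\varphi_s(\gamma_n)}f-\langle F,\partial_pf\rangle(z(s))\Big)ds\Big|\longrightarrow0\quad\text{in probability.}
\]
In this time averaged sense, the images of the canonical Dirac structure along the microscopic trajectory converge to $D_F$.
\end{theorem}

\begin{proof}
Along the microscopic trajectory $\dot f=X_Hf+\mathcal F_\gamma f$, and along $z(t)$ we have $\dot f=X_Hf+\langle F,\partial_pf\rangle$. Integrate and subtract. The terms $f$ and $\int X_Hf\,ds$ converge, because the macroscopic paths converge uniformly.
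\end{proof}

By Theorem \ref{main}, every structure $D_F$ with $\langle F,v\rangle\le0$ and \eqref{nondeg} arises in this way. Such a limit need not be integrable, since the image of the canonical structure depends on the point of the fiber.

\section{Hamiltonian realization of general discrete systems}\label{sec4}

We now assume no mechanical structure at the macroscopic level. Let $Z\subset\R^d\times\R$ be open, with points $z=(c,S)$ and Lebesgue measure $dz$. The variables $c$ may be positions, momenta, mole numbers or energies of subsystems. As before, $T=\partial H/\partial S>0$. A time reversal is now an involution $R$ that permutes the components of $c$ up to signs and preserves $Z$ and $H$. The identity is allowed.

\subsection{Deterministic evolution}

Adjoin hidden angles $q\in\mathbb T^d$ and regard $p=c$ as their momenta. These angles are the thermodynamic displacements of \citet{GBY17}. The extension is an open subset of $T^*\mathbb T^d\times\R$, and $H$ does not depend on $q$. The involution $r(q)=-Rq$ defines a time reversal in the sense of \S\ref{sec1}, which projects to $R$.

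A vector field $X$ on $Z$ with $XH=0$ equals $F^\uparrow$, where $F$ is its $c$-component. So $\dot z=X(z)$ is the projection of a simple system, and $XS=-\langle F,v\rangle/T$. Theorem \ref{main} applies to this system. In the other direction, every model conserves $H$, and the necessity argument of \S\ref{sec3} is unchanged. This proves the following result.

\begin{theorem}\label{general}
Assume that $\partial^2H/\partial c^2$ is invertible wherever $\partial H/\partial c=0$. For a vector field $X$ on $Z$, the following statements are equivalent:
\begin{itemize}
\item $XH=0$ and $XS\ge0$.
\item The equation $\dot z=X(z)$ is a thermodynamic limit.
\item For every time reversal $R$, it is a thermodynamic limit of reversible models.
\end{itemize}
\end{theorem}

\subsection{Evolution with fluctuations}

Fix $k>0$. Throughout, $M$ denotes a symmetric positive semidefinite tensor on $Z$ with $M\,dH=0$.

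\paragraph{Constant Poisson structures.} Let $J$ be a constant skew matrix. Adjoin the angles $q$ as above, with the magnetic term for which $\{c_a,c_b\}=J_{ab}$. We have $M=T\lambda^\uparrow$, where $T\lambda$ is the $cc$-block of $M$. The generator \eqref{gen} then projects to
\begin{equation}\label{constJ}
(J\,\partial_cH)\cdot\partial_c+\LL_M .
\end{equation}
By Theorem \ref{core}(b), this diffusion is a Hamiltonian limit with constant $k$. The models can be chosen reversible if $RJR^\top=-J$ and $R_*M=M$.

\paragraph{Arbitrary skew parts.} We next produce a general skew tensor by tying $z$ to rapidly rotating hidden variables through strong friction. The use of strong friction to enforce a constraint goes back to \citet{Ca}.

\begin{lemma}\label{skew}
Let $A$ be a skew tensor with $A\,dH=0$. The diffusion generated by $\LL_{M+A}$ is a Hamiltonian limit with constant $k$. If $R_*M=M$ and $R_*A=-A$, the models can be chosen reversible.
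\end{lemma}

\begin{proof}
\textit{The extension.} The fields $\partial_{c_a}-T^{-1}\partial_{c_a}H\,\partial_S$ span $\ker dH$. So we can write
\[
A=T\sum_{\alpha,\beta=1}^{2N}\J_{\alpha\beta}\,Y_\alpha\otimes Y_\beta,\qquad Y_\alpha H=0,
\]
where $\J$ is the standard symplectic matrix. In the symmetric case, replace each term $Y\wedge Y'$ by $\frac12(Y\wedge Y'+R_*Y'\wedge R_*Y)$. Then $R_*$ acts on the list $(Y_\alpha)$ by an involutive permutation that changes $\J$ into $-\J$.

Add $y\in\R^{2N}$, with $\tilde S=S-\frac12|y|^2$. Let $\sigma$ be large and $\eta$ small. Use the constant bracket $\{y_\alpha,y_\beta\}=\eta^{-2}\J_{\alpha\beta}$, all other brackets being zero. In the coordinates $(z,y)$, with $\partial_\alpha=\partial/\partial y_\alpha$, set
\[
\tilde M=M+\sigma T\sum_\alpha\tilde Y_\alpha\otimes\tilde Y_\alpha,\qquad\tilde Y_\alpha=Y_\alpha+\eta^{-1}\partial_\alpha .
\]
The corresponding diffusion is of the form \eqref{constJ} in the variables $(c,y,\tilde S)$, so it is a Hamiltonian limit. In the symmetric case, extend $R$ by the same permutation of the $y_\alpha$, and the models can be chosen reversible.

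\textit{The limit $\eta\to0$.} Put $D_\alpha g=k\,e^{-S/k}\dv(e^{S/k}gY_\alpha)$. The extended generator is
\[
\tilde\LL=\eta^{-2}T\mathcal K+\eta^{-1}\mathcal G+\LL_M+\sigma\sum_\alpha D_\alpha TY_\alpha ,
\]
where
\[
\mathcal K=\sigma(k\Delta_y-y\cdot\partial_y)+(\J y)\cdot\partial_y,\qquad
\mathcal G=\sigma\sum_\alpha\big(D_\alpha T\partial_\alpha+T(k\partial_\alpha-y_\alpha)Y_\alpha\big).
\]
Given $f(z)$, let $Yf$ be the vector $(Y_\alpha f)$ and put $h=-\sigma(\sigma+\J)^{-1}Yf$. Since $\mathcal K(y\cdot h)=-y\cdot(\sigma+\J)h$ and $\mathcal Gf=-\sigma T\,y\cdot Yf$, the terms of order $\eta^{-1}$ in $\tilde\LL(f+\eta\,y\cdot h)$ cancel. The terms of order one are
\[
\LL_Mf+\sigma\sum_\alpha D_\alpha\big(T(Y_\alpha f+h_\alpha)\big)+\sigma T\sum_{\alpha,\beta}(k\delta_{\alpha\beta}-y_\alpha y_\beta)\,Y_\alpha h_\beta .
\]
We have $\sigma(Yf+h)=\frac{\sigma^2\J+\sigma}{\sigma^2+1}Yf$. So the first two terms equal $\LL_{B_\sigma}f$, with
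\[
B_\sigma=M+\frac{\sigma^2}{\sigma^2+1}A+\frac{\sigma T}{\sigma^2+1}\sum_\alpha Y_\alpha\otimes Y_\alpha .
\]
The third term lies in the space of polynomials $\langle y,Py\rangle-k\operatorname{tr}P$. On this space $\mathcal K$ is $-2\sigma$ plus a skew operator, and is therefore invertible. Hence there is $f_2(z,y)$, quadratic in $y$, such that over $K'$
\[
\tilde\LL\big(f+\eta\,y\cdot h+\eta^2f_2\big)=\LL_{B_\sigma}f+O\big(\eta(1+|y|)^3\big).
\]
The martingale part of the corrected function consists of the noise due to $M$ and of $\sqrt{2k\sigma T}\sum_\alpha(Y_\alpha f+h_\alpha)\,dW_\alpha$, up to integrands $O(\eta(1+|y|)^2)$. Since $|Yf+h|^2=|Yf|^2/(\sigma^2+1)$, this is the noise of $\LL_{B_\sigma}$.

It remains to control $y$. The function $\Lambda=e^{|y|^2/4k}$ has finite initial mean. It satisfies $\mathcal K\Lambda=\sigma(N-|y|^2/4k)\Lambda$, and the remaining terms of $\tilde\LL\Lambda$ are $O(\eta^{-1}(1+|y|))\Lambda$. So $\tilde\LL\Lambda\le C\eta^{-2}$ over $K'$. The probability that $|y|$ reaches $\eta^{-1/4}$ before $t_1$ and before $z$ leaves $K'$ is thus at most $C\eta^{-2}\exp(-\eta^{-1/2}/4k)$. Stop the process at that time. All the errors above are then $O(\eta^{1/4})$, and Lemma \ref{compare}(i) shows that $z$ shadows the diffusion of $\LL_{B_\sigma}$ for small $\eta$.

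Finally, $B_\sigma\to M+A$ with its derivatives as $\sigma\to\infty$, and Lemma \ref{compare}(ii) applies.
\end{proof}

\paragraph{The characterization.} We call $Z$ \textit{convex} if $(c,H)$ maps it diffeomorphically onto a convex set. This is the usual requirement on a space of extensive variables. Write $d\mathfrak m=e^{S/k}dz$.

\begin{theorem}\label{diff}
Let $d\ge2$ and let $Z$ be convex. Suppose that the sets $\{e_1\le H\le e_2\}$ have finite $\mathfrak m$-measure, and let $\LL$ generate a diffusion that does not explode. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] The diffusion is a Hamiltonian limit with constant $k$.
\item[\rm(ii)] It conserves $H$, and $\int\LL f\,d\mathfrak m=0$ for all $f\in C_c^\infty(Z)$.
\item[\rm(iii)] $\LL=\LL_{M+A}$, with $M$ symmetric positive semidefinite, $A$ skew, and $M\,dH=A\,dH=0$.
\end{itemize}
The models can be chosen reversible if and only if one can take $R_*M=M$ and $R_*A=-A$. The implications {\rm(ii)$\Rightarrow$(iii)$\Rightarrow$(i)} require neither finite measure nor absence of explosion.
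\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). As there is no explosion, the motions of a sequence of models converge in law to the diffusion. In particular $H$ is conserved. Let $P_t$ be the transition semigroup and let $\mathfrak m'$ be the restriction of $\mathfrak m$ to a set $\{e_1\le H\le e_2\}$. For continuous compactly supported $f\ge0$, Liouville's theorem gives
\[
\int\mathbb E_z\,f(\pi\varphi_t\gamma)\,d\mathfrak m'(z)\le\int f\,d\mathfrak m' ,
\]
where the integrand is set to zero if the flow is not defined. By Fatou's lemma, $\mathfrak m'P_t\le\mathfrak m'$. The two measures have the same finite mass, so they are equal. Thus $\mathfrak m$ is invariant, which gives (ii).

(ii)$\Rightarrow$(iii). Let $kM$ be the principal part of $\LL$. Conservation of $H$ gives $M\,dH=0$ and $\LL H=0$. The vector field $X=\LL-\LL_M$ then satisfies $XH=0$ and $\dv(e^{S/k}X)=0$. In the coordinates $(c,e=H)$ we have $d\mathfrak m=\varrho\,dc\,de$ with $\varrho=e^{S/k}/T$, and $\mathsf w=\varrho X$ has zero divergence in $c$ for each $e$. By convexity, a translation depending smoothly on $e$ puts the origin in every energy section. Define
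\[
k\varrho\,A^{ab}(c,e)=\int_0^1s^{d-2}\Big(c^a\,\mathsf w^b(sc,e)-c^b\,\mathsf w^a(sc,e)\Big)ds,
\]
with no components along $\partial_e$. Then
\[
\partial_a(k\varrho A^{ab})=\int_0^1\frac d{ds}\Big(s^{d-1}\mathsf w^b(sc,e)\Big)ds=\mathsf w^b,
\]
that is, $X=\LL_A$.

(iii)$\Rightarrow$(i), and the sufficiency of the symmetry conditions, are Lemma \ref{skew}.

Suppose finally that the models are reversible. The change of variables $\gamma\mapsto\widehat R\varphi_t\gamma$ preserves the Liouville volume. In the limit it gives, for $f,g\in C_c^\infty(Z)$,
\[
\int f\,P_tg\,d\mathfrak m=\int(g\circ R)\,P_t(f\circ R)\,d\mathfrak m .
\]
Differentiating at $t=0$ yields $\LL_M-X=\LL_{R_*M}+R_*X$. Hence $R_*M=M$ and $R_*X=-X$, and we may replace $A$ by $\frac12(A-R_*A)$.
\end{proof}

\begin{corollary}\label{generic}
Let $d\ge2$ and let $Z$ be convex. Let $J(z)$ be a skew tensor with $J\,dS=0$ and $\dv(J\,dH)=0$. For every $k>0$, the GENERIC equation with fluctuations
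\[
dz=\big(J\,dH+M\,dS+k\dv M\big)dt+\sqrt{2kM}\,dW
\]
is a Hamiltonian limit with constant $k$.
\end{corollary}

\begin{proof}
The generator is $X+\LL_M$ with $X=J\,dH$. We have $XH=XS=0$ and $\dv X=0$, so (ii) holds.
\end{proof}

\begin{remark}[The Jacobi identity]
The divergence condition in Corollary \ref{generic} follows from the condition $\dv J=0$ imposed by \citet{MPZ}, see also \citet{PS}. The Jacobi identity for $J$ is not used, although every microscopic bracket satisfies it.
\end{remark}

\section{Examples}\label{sec5}

\paragraph{The piston.} Take $H=p^2/2\mathsf m+U(q,S)$ and $\lambda=\lambda(q,S)>0$. The decomposition \eqref{prim} has a single term, with $\phi=q$ and $\rho=\sqrt\lambda$ on a large compact set. For $k=1/n$, and away from the cutoff, the model is
\[
H\circ\pi=\frac{p^2}{2\mathsf m}+U(q,S_\Gamma),\qquad e^{S_\Gamma}=\tfrac12\Big|u-\mu\sqrt{\lambda(q,S_\Gamma)}\;\iota\big(e^{iq/\mu^4}\big)\Big|^2 .
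\]
Letting $n\to\infty$ and then $\mu\to0$, we recover the piston equations of \citet{GBY18},
\[
\mathsf m\ddot q=-\partial_qU-\lambda\dot q,\qquad T\dot S=\lambda\dot q^2 .
\]
At fixed $k$, Theorem \ref{core}(b) gives instead
\[
dq=v\,dt,\qquad dp=-\big(\partial_qU+(\lambda+k\,\partial_S\lambda)\,v\big)dt+\sqrt{2k\lambda T}\,dW,
\]
with $S$ determined by conservation of $H$. The noise is governed by the temperature that the gas has at that moment. An asymmetric drag such as $F=-(e^v-1)$ is covered by Theorem \ref{main}, again with reversible models.

\paragraph{Chemical reactions and membrane transport.} Let $c$ be the degrees of advancement of independent reactions, or the amounts transferred through a membrane. Let $H=U(c,S)$ have a positive definite Hessian in $c$. The affinities are $-\partial U/\partial c$. By Theorem \ref{general}, an energy conserving kinetic law $\dot c=F(c,S)$ is a thermodynamic limit exactly when $\langle F,\partial U/\partial c\rangle\le0$. The law may be nonlinear in the affinities, as the law of mass action is.

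\paragraph{The reciprocal relations.} Let $d=2$, $H=\frac12|c|^2+e^S$ and $R=\mathrm{id}$. For $a\in\R$ consider
\[
\dot c=-(\mathrm{Id}+a\J)\,c,\qquad e^S\dot S=|c|^2 .
\]
The thermodynamic force is $-c/T$, so the kinetic matrix is $T(\mathrm{Id}+a\J)$. For $a\ne0$ it is not symmetric, although both variables are even under time reversal. By Theorem \ref{general}, this equation is nevertheless a thermodynamic limit of reversible Hamiltonian systems.

There is no conflict with \citet{On}, who also assumes that thermal fluctuations regress according to the macroscopic law. The example shows that some assumption of this kind is indispensable. It makes precise the distinction between microscopic and macroscopic linearity stressed by \citet{vK}: the tensor \eqref{lam} is symmetric, but it varies on a scale near equilibrium that shrinks as the approximation improves. If one asks instead for a fixed diffusion limit, Theorem \ref{diff} with $R=\mathrm{id}$ forces $A=0$, and reciprocity holds.

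\paragraph{Conclusion.} For systems with finitely many macroscopic variables, and under the stated nondegeneracy and convexity assumptions, we have determined the constraints that Hamiltonian mechanics places on thermodynamics. For deterministic equations they are the first and second laws, and microscopic reversibility adds nothing. For diffusions they are conservation of energy and invariance of Boltzmann's measure, and reversibility adds the Onsager--Casimir symmetry. The Dirac structure and the variational constraint of simple systems are obtained from the canonical symplectic structure in the limit. Two questions remain open: which of these equations can be realized with short range interactions, and whether the results extend to continuum systems.

\begin{thebibliography}{99}

\bibitem[B\'arta, Chill and Fa\v sangov\'a(2012)]{BCF} B\'arta, T., R. Chill and E. Fa\v sangov\'a, Every ordinary differential equation with a strict Lyapunov function is a gradient system, \textit{Monatsh. Math.} \textbf{166} (2012), 57--72.

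\bibitem[Carath\'eodory(1933)]{Ca} Carath\'eodory, C., Der Schlitten, \textit{Z. Angew. Math. Mech.} \textbf{13} (1933), 71--76.

\bibitem[C\'epas and Kurchan(1998)]{CK} C\'epas, O. and J. Kurchan, Canonically invariant formulation of Langevin and Fokker--Planck equations, \textit{Eur. Phys. J. B} \textbf{2} (1998), 221--223.

\bibitem[De Roeck, Maes and Neto\v cn\'y(2006)]{DMN} De Roeck, W., C. Maes and K. Neto\v cn\'y, H-theorems from macroscopic autonomous equations, \textit{J. Stat. Phys.} \textbf{123} (2006), 571--584.

\bibitem[Ford, Kac and Mazur(1965)]{FKM} Ford, G.~W., M. Kac and P. Mazur, Statistical mechanics of assemblies of coupled oscillators, \textit{J. Math. Phys.} \textbf{6} (1965), 504--515.

\bibitem[Garrido, Goldstein and Lebowitz(2004)]{GGL} Garrido, P.~L., S. Goldstein and J.~L. Lebowitz, Boltzmann entropy for dense fluids not in local equilibrium, \textit{Phys. Rev. Lett.} \textbf{92} (2004), 050602.

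\bibitem[Gay-Balmaz and Yoshimura(2017)]{GBY17} Gay-Balmaz, F. and H. Yoshimura, A Lagrangian variational formulation for nonequilibrium thermodynamics. Part I: discrete systems, \textit{J. Geom. Phys.} \textbf{111} (2017), 169--193.

\bibitem[Gay-Balmaz and Yoshimura(2018)]{GBY18} Gay-Balmaz, F. and H. Yoshimura, Dirac structures in nonequilibrium thermodynamics, \textit{J. Math. Phys.} \textbf{59} (2018), 012701.

\bibitem[Grmela and \"Ottinger(1997)]{GrOt} Grmela, M. and H.~C. \"Ottinger, Dynamics and thermodynamics of complex fluids. I, \textit{Phys. Rev. E} \textbf{56} (1997), 6620--6632.

\bibitem[Jak\v si\'c and Pillet(1998)]{JP} Jak\v si\'c, V. and C.-A. Pillet, Ergodic properties of classical dissipative systems I, \textit{Acta Math.} \textbf{181} (1998), 245--282.

\bibitem[Jaynes(1965)]{Ja} Jaynes, E.~T., Gibbs vs Boltzmann entropies, \textit{Amer. J. Phys.} \textbf{33} (1965), 391--398.

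\bibitem[Kupferman et al.(2002)]{KSTT} Kupferman, R., A.~M. Stuart, J.~R. Terry and P.~F. Tupper, Long-term behaviour of large mechanical systems with random initial data, \textit{Stoch. Dyn.} \textbf{2} (2002), 533--562.

\bibitem[MacKay(2010)]{Ma} MacKay, R.~S., Langevin equation for slow degrees of freedom of Hamiltonian systems, in \textit{Nonlinear Dynamics and Chaos: Advances and Perspectives}, Springer, 2010.

\bibitem[Mielke, Peletier and Zimmer(2025)]{MPZ} Mielke, A., M.~A. Peletier and J. Zimmer, Deriving a GENERIC system from a Hamiltonian system, arXiv:2404.09284, version of June 2025.

\bibitem[Morrison(1986)]{Mo} Morrison, P.~J., A paradigm for joined Hamiltonian and dissipative systems, \textit{Physica D} \textbf{18} (1986), 410--419.

\bibitem[Nash(1954)]{Na} Nash, J., $C^1$ isometric imbeddings, \textit{Ann. of Math.} \textbf{60} (1954), 383--396.

\bibitem[Onsager(1931)]{On} Onsager, L., Reciprocal relations in irreversible processes. I, II, \textit{Phys. Rev.} \textbf{37} (1931), 405--426, and \textbf{38} (1931), 2265--2279.

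\bibitem[Papanicolaou, Stroock and Varadhan(1977)]{PSV} Papanicolaou, G.~C., D.~W. Stroock and S.~R.~S. Varadhan, Martingale approach to some limit theorems, in \textit{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem[Peletier and Seri(2025)]{PS} Peletier, M.~A. and M. Seri, A geometric formulation of GENERIC stochastic differential equations, arXiv:2509.09566.

\bibitem[Stroock and Varadhan(1979)]{SV} Stroock, D.~W. and S.~R.~S. Varadhan, \textit{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem[Stueckelberg and Scheurer(1974)]{StSc} Stueckelberg, E.~C.~G. and P.~B. Scheurer, \textit{Thermocin\'etique ph\'enom\'enologique galil\'eenne}, Birkh\"auser, 1974.

\bibitem[van Kampen(1971)]{vK} van Kampen, N.~G., The case against linear response theory, \textit{Phys. Norvegica} \textbf{5} (1971), 279--284.

\bibitem[Vaquero del Pino et al.(2025)]{VGYC} Vaquero del Pino, H., F. Gay-Balmaz, H. Yoshimura and L.~Y. Chew, Variational formulation of stochastic thermodynamics: finite-dimensional systems, arXiv:2510.01787.

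\bibitem[Xing(2010)]{Xi} Xing, J., Mapping between dissipative and Hamiltonian systems, \textit{J. Phys. A} \textbf{43} (2010), 375003.

\bibitem[Zwanzig(1973)]{Zw} Zwanzig, R., Nonlinear generalized Langevin equations, \textit{J. Stat. Phys.} \textbf{9} (1973), 215--220.

\end{thebibliography}

\end{document}
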